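# Fixed-smoothing inference for time series of arbitrary persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher order results for autocorrelation robust tests concern weakly dependent series. They break down as an autoregressive root approaches one, where the usual tests have size one. We construct a fixed-smoothing bootstrap test for the mean whose higher order accuracy is uniform in the persistence of the data. The model is a vector autoregression of bounded order, with unrestricted coefficients and initial values, driven by noise with a nonparametric spectrum. For Gaussian noise with $s$ spectral derivatives, the error in the rejection probability is $O(T^{-s})$ uniformly over stationary, integrated, cointegrated and explosive systems. We also obtain uniform rates for non-Gaussian linear noise and uniform validity for nonlinear noise. As the smoothing parameter grows, the test attains the Gaussian oracle power. For a scalar series this holds whenever no root is within $O(1/T)$ of one, and no valid test can dispense with that condition.

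## 1. Introduction

Inference on the mean of a time series has to account for serial dependence whose form is rarely known. The standard approach studentizes the sample mean by an estimator of the long run variance (LRV); see Newey and West [20] and Andrews [1]. Kiefer and Vogelsang [15] and Müller [18] obtained critical values by keeping the amount of smoothing in this estimator fixed as the sample size $T$ grows. In the Gaussian location model, Jansson [13] and Sun et al. [26] bounded the resulting error in the rejection probability (ERP), the latter by $O(1/T)$. Zhang and Shao [31] found the leading error term and removed it by a Gaussian dependent bootstrap, whose error is $o_p(1/T)$. Lazarus et al. [16] characterized the trade-off between size and power for kernel and series tests.

None of these results is uniform in the strength of the dependence. For the subsampling $t$-statistic, the leading term in [31] is proportional to $\rho/\{(1-\rho^2)T\}$ in an AR(1) model with coefficient $\rho$. At any fixed $T$, a test that compares the sample mean with a translation invariant threshold rejects a true null with probability tending to one as $\rho\uparrow1$; see Preinerstorfer and Pötscher [25] for general results of this kind. This covers the Gaussian dependent bootstrap. The theory is therefore silent about persistent series, for which size distortion is the main practical concern.

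Several authors have addressed persistence directly. The closest work is Müller [19], who numerically constructed low-frequency tests that control asymptotic size in the presence of one local-to-unity root and nearly maximize weighted average power. Dou [7] derived optimal tests under a known bound on persistence. For parametric Gaussian autoregressions, Dufour [8] and Dufour and Torrès [10] gave finite sample procedures based on bounds and on sample splitting. First-order uniform inference on autoregressive coefficients was studied by Mikusheva [17], Holberg and Ditlevsen [12] and Andrews et al. [2]. We are not aware of a test for the mean that allows nonparametric short run dynamics and has a higher order ERP bound uniform in the persistence, even for a single root.

In this article, we give such a test for any fixed number of roots, located anywhere in the complex plane. We draw Gaussian bootstrap samples of the low-frequency component of the data, constrained to reproduce exactly a few of its autocovariances and end values. No autoregressive parameter is estimated. Under Gaussian noise the ERP is $O(T^{-s})$, with a constant that does not depend on the autoregressive filter. The bound is $O(T^{-2})$ under the summability condition used in [31] if the noise spectrum is positive. For non-Gaussian linear noise we obtain $O(T^{-1/2})$ in the same generality, and $O(1/T)$ for two-sided scalar tests with roots at or near one.

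Second, we show that this uniformity has no first-order cost in power where a cost can be avoided. With a growing number of frequencies, the test attains the Gaussian oracle power whenever the persistence is $o(T)$. When a root is within $O(1/T)$ of one, every valid test has power bounded away from one against arbitrarily distant alternatives.

Conditioning on sufficient statistics is a classical route to similar tests. It appears in the constrained surrogates of Theiler and Prichard [27], in Jansson and Moreira [14] for nearly integrated regressors, and in approximate form in Barber and Janson [4]. Our contribution is to identify a statistic of fixed dimension that is approximately sufficient for the low-frequency data, with an error unaffected by the autoregressive filter.

We use the following notation. $L$ is the lag operator, and $\|\cdot\|$ is the Euclidean or spectral norm. The Frobenius norm is $\|\cdot\|_F$, and $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the usual norms of sequences on $\mathbb Z$. The conjugate transpose of $A$ is $A^{\mathsf H}$. We write $d_{TV}$ for total variation distance and $\Phi$ for the standard normal distribution function, with $z_\alpha=\Phi^{-1}(1-\alpha)$. Positive constants $c$ and $C$ may change from line to line.

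Section 2 introduces the bootstrap and bounds its ERP. Section 3 studies power, and Section 4 concludes. All proofs are in Section 5.

## 2. Uniform higher order accuracy

We observe $X_1,\dots,X_T\in\mathbb R^p$, where

$$X_t=\mu+Z_t,\qquad A(L)Z_t=u_t,\qquad A(z)=I-A_1z-\dots-A_kz^k. \tag{2.1}$$

The bound $k\ge1$ on the order is known, and the real matrices $A_i$ are arbitrary. The noise $\{u_t\}$ is a causal function of independent innovations, has mean zero and is covariance stationary. The initial values $Z_{1-k},\dots,Z_0$ are arbitrary $\mathcal F_0$-measurable vectors. Here $\mathcal F_0$ is any $\sigma$-field that contains the innovations up to time $0$ and is independent of the later ones. This allows fixed initial values as well as the stationary solution when there is a causal one. We test $H_0:\mu=0$; other null values are handled by subtraction.

### 2.1. Conditional Gaussian bootstrap

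Choose integers $k\le m\le K<T/2$, and put $\lambda_j=2\pi j/T$. Let $\mathcal T=\mathcal T_K$ be the space of $\mathbb R^p$-valued periodic sequences

$$y_t=T^{-1/2}\sum_{|j|\le K}\hat y_j\,\mathrm e^{\mathrm i\lambda_jt},\qquad t\in\mathbb Z,$$

with norm $\|y\|^2=\sum_{t=1}^T\|y_t\|^2$. Its dimension is $N=p(2K+1)$. Let $Y=\Pi X$ be the least squares projection of the data on $\mathcal T$, so that $\bar Y=\bar X$. Define

$$b(y)=(y_{1-m},\dots,y_m),\qquad \hat\gamma(y)=\Big(\sum_{t=1}^Ty_ty_{t-h}'\Big)_{h=0}^m,\qquad U(y)=(b(y),\hat\gamma(y)).$$

By periodicity, $b(y)$ consists of the first $m$ and the last $m$ values of $y$ in the sample. Let $\mathcal V=\{\phi\in\mathcal T:b(\phi)=0\}$.

The bootstrap sample $Y^*$ is a standard Gaussian vector in $\mathcal T$ conditioned on $U(Y^*)=U(Y)$. To fix a version, let $P_y^*$ be the weak limit, as $\epsilon\downarrow0$, of the uniform distribution on

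$$\{y^*\in y+\mathcal V:\ \|\hat\gamma(y^*)-\hat\gamma(y)\|_F\le\epsilon\}. \tag{2.2}$$

The limit exists for every $y$ (Lemma 5.5) and depends only on $U(y)$. By the Besicovitch differentiation theorem, $P^*_y$ is the conditional distribution given $\hat\gamma$ of every law on $y+\mathcal V$ whose density is a function of $\hat\gamma$.

A *conditional test* of level $\alpha\in(0,1)$ is a Borel function $\psi:\mathcal T\to[0,1]$ with $E^*_y\psi(Y^*)=\alpha$ for all $y$. Any statistic gives one: reject when it exceeds its bootstrap $1-\alpha$ quantile, and randomize at ties. We write $\psi_W$ for the test based on the Wald statistic

$$W(y)=(\bar y-E_y^*\bar Y^*)'(\operatorname{var}_y^*\bar Y^*)^{+}(\bar y-E_y^*\bar Y^*),$$

where $^+$ denotes the Moore–Penrose inverse. For $p=1$, we write $\psi_+$ for the one-sided test based on $\bar y$.

### 2.2. Gaussian noise

Let $\Gamma(h)=Eu_hu_0'$ and $f(\lambda)=\sum_h\Gamma(h)\mathrm e^{-\mathrm ih\lambda}$.

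**Assumption 2.1.** For a constant $M$ and an integer $1\le s\le2(m-k)+1$, we have $\sum_h(1+|h|)^s\|\Gamma(h)\|\le M$, and $f(\lambda)\ge I/M$ for all $\lambda$.

**Theorem 2.1.** *Suppose that $\{u_t\}$ is Gaussian and satisfies Assumption 2.1. Under $H_0$, every conditional test satisfies*

$$|E\psi(Y)-\alpha|\le CK^{1/2}(K/T)^s, \tag{2.3}$$

*where $C$ depends only on $p$, $m$ and $M$. In particular, $C$ does not depend on $A$ or on the initial values. If $\{u_t\}$ is Gaussian white noise, then $E\psi(Y)=\alpha$ exactly.*

The theorem covers multiple, seasonal and explosive roots, and cointegration of unknown rank. For fixed $K$, the choice $m=k$ gives the ERP $O(1/T)$. The choice $m=k+1$ gives $O(T^{-2})$ as soon as $\sum_h h^2\|\Gamma(h)\|$ is bounded.

**Remark 2.1.** The two parts of $U$ have different roles. The Fourier coefficients of a finite sample are correlated because of edge effects, which are of order $1/T$ under weak dependence and of order one near a unit root. Conditioning on $b(Y)$ removes them. What remains is a Whittle likelihood, which is linear in the inverse spectrum $A(\mathrm e^{-\mathrm i\lambda})^{\mathsf H}f(\lambda)^{-1}A(\mathrm e^{-\mathrm i\lambda})$. Near the origin, this function is a trigonometric polynomial of degree $m$ up to a *relative* error $O(|\lambda|^s)$, whatever $A$ is. Conditioning on $\hat\gamma(Y)$ removes that polynomial.

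The construction extends to regression. Suppose that $X_t=\beta d_t+\beta_0x_t+Z_t$, where the regressor vectors $d_t$ and $x_t$ are nonrandom, or are independent of $Z$ and conditioned on. Replace $\mathcal V$ in (2.2) by

$$\mathcal V_x=\Big\{\phi\in\mathcal V:\ \sum_{t=1}^T\phi_{t+h}x_t'=0\text{ for }|h|\le m\Big\}.$$

**Corollary 2.1.** *Under the hypothesis $\beta=0$, Theorem 2.1 and Theorem 2.2(i) below hold for the resulting conditional tests, uniformly in $\beta_0$ and the regressors.*

### 2.3. Non-Gaussian noise

The Stein kernel of a centered density $\pi$ is $\tau(x)=\pi(x)^{-1}\int_x^\infty v\pi(v)\,dv$. We write $\dot\tau$ for its derivative.

**Assumption 2.2.** $u_t=B(L)\varepsilon_t=\sum_{j\ge0}B_j\varepsilon_{t-j}$, where $\sum_j\|B_j\|\le M$ and $\det B(z)\ne0$ for $|z|\le1$. All coordinates of all the $\varepsilon_t$ are independent, with mean zero, variance one and a positive, locally Lipschitz density. Each coordinate $e$ and its Stein kernel satisfy $\tau\ge1/M$ and $E[e^4+\tau(e)^2+\tau(e)^2\dot\tau(e)^2]\le M$.

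Examples of such innovations are standardized Laplace variables, finite normal mixtures and Student variables with more than six degrees of freedom. For $p=1$, write $A(z)=\prod_{i=1}^k(1-\rho_iz)$ and call the $\rho_i$ the roots.

**Theorem 2.2.** *Suppose that $H_0$ and Assumptions 2.1 and 2.2 hold, and let $\psi$ be a conditional test.*

*(i) For all $A$ and all initial values, $|E\psi(Y)-\alpha|\le CK^2/\sqrt T$, where $C=C(p,m,M)$.*

*(ii) Let $p=1$ and $|1-\rho_i|\le M(1-|\rho_i|)$ for all $i$. Suppose that $\{Z_t\}$ is the stationary solution or has zero initial values. If $\psi(-y)=\psi(y)$, as is the case for $\psi_W$, then $|E\psi(Y)-\alpha|\le C/T$, where $C=C(K,m,M)$.*

The region in (ii) contains the whole interval $[0,1]$. For large $M$ it also contains any given compact subset of the open unit disk.

First-order validity needs neither linearity nor a density. Let $u_t=H(\varepsilon_t,\varepsilon_{t-1},\dots)$ have finite variance, with i.i.d. $\varepsilon_t$. Following Wu [29], let $\theta_j$ be the $L^2$ distance between $u_j$ and the variable obtained from it by replacing $\varepsilon_0$ with an independent copy.

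**Theorem 2.3.** *Fix such a process with $\sum_jj\theta_j<\infty$ and $f(\lambda)>0$ for all $\lambda$. Fix $K$, and let $\psi$ be $\psi_W$ or $\psi_+$. Under $H_0$, $E\psi(Y)\to\alpha$ uniformly over all initial values and all $A$ such that $\max_i\|A_i\|\le M$ and $\det A(z)\ne0$ for $|z|<1$.*

## 3. Power of the conditional bootstrap

Suppose that $A(1)$ is invertible. The LRV and the standardized alternative are

$$\Omega=A(1)^{-1}f(0)\{A(1)^{-1}\}',\qquad \delta=\sqrt T\,\Omega^{-1/2}\mu .$$

Expand $A(z)A(1)^{-1}=I+\sum_{i=1}^kA^{[i]}(1-z)^i$, and measure persistence by

$$\varpi(A)=\max_i\|A^{[i]}\|^{1/i}.$$

For $p=1$, $\varpi(A)$ is comparable to $\max_i|\rho_i/(1-\rho_i)|$. Hence $\varpi(A)=o(T)$ if and only if $T\min_i|1-\rho_i|\to\infty$. In the next theorem, $A$, $\mu$, the noise and the initial values may all vary with $T$.

**Theorem 3.1.** *Suppose that the noise is as in Theorem 2.1 and $K^{2s+1}=o(T^{2s})$, or that it is as in Theorem 2.2 and $K^4=o(T)$. Let $K\to\infty$ and $\varpi(A)=o(T)$.*

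*(i) If $\delta$ is bounded, then*

$$E\psi_W(Y)=P\{\chi^2_p(\|\delta\|^2)>\chi^2_{p,1-\alpha}\}+o(1),$$

*where $\chi_p^2(\cdot)$ is a noncentral $\chi^2_p$ variable and $\chi^2_{p,1-\alpha}$ is the central quantile.*

*(ii) If $p=1$, then $E\psi_+(Y)=\Phi(\delta-z_\alpha)+o(1)$ uniformly over $\mu\in\mathbb R$.*

These are the power functions of the usual tests in the Gaussian location model with known LRV. For example, take $K=\lceil\log T\rceil$ under Gaussian noise. The same test then has oracle power and the uniform ERP $O\{T^{-s}(\log T)^{s+1/2}\}$. Neither the power in (ii) nor the condition on $\varpi(A)$ can be improved.

**Proposition 3.1.** *Let $p=1$, and let the noise be Gaussian and satisfy Assumption 2.1.*

*(i) Suppose that $A$ and $f$ are known. A test that has level $\alpha+o(1)$ uniformly over the initial values has power at most $\Phi(\delta-z_\alpha)+o(1)$ for $\delta\ge0$.*

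*(ii) Let the noise be standard white noise, and consider a test that has level $\alpha$ for all $A$ and all initial values. If $A$ has a root with $T|1-\rho|\le c_0$, then the power under $A$ with zero initial values is at most $1-c(c_0,\alpha)<1$ for every $\mu$.*

Part (ii) is a quantitative instance of the nonidentification argument of Dufour [9].

**Remark 3.1.** The proof of Theorem 2.3 compares rejection probabilities with those under Gaussian noise, uniformly in $\mu$. Theorem 3.1 therefore extends to that setting if $K$ grows sufficiently slowly.

## 4. Conclusion

We have shown that the higher order accuracy of fixed-smoothing inference can be made uniform over all autoregressive filters of a given order. In the scalar Gaussian model, the resulting test is efficient throughout the range of persistence in which a valid test can be efficient.

Several questions remain. First, the model excludes long memory and requires a bound on $k$. Some restriction is unavoidable, because white noise plus a random constant is a limit of stationary ARMA(1,1) processes; compare Pötscher [24]. Second, our power results concern the location model, and the power of the regression tests depends on the design. Third, the bootstrap distribution lives on an intersection of quadrics and has to be simulated. The method of Besag and Clifford [5] turns a Markov chain with this invariant law into a conditional test of exact level, so Theorem 2.1 does not require the chain to mix. We have not studied the power of such implementations or the choice of $K$ in finite samples.

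## 5. Proofs

### 5.1. Proofs of Theorem 2.1, Theorem 2.2(i) and Corollary 2.1

For $\phi\in\mathcal T$, let $\tilde\phi_t=\phi_t\mathbf 1\{1\le t\le T\}$.

**Lemma 5.1.** *Let $\phi\in\mathcal V$. If the matrix filter $F(L)$ has lags in $[-m,m]$, then $F(L)\tilde\phi$ equals $F(L)\phi$ on $[1,T]$ and vanishes elsewhere. Moreover, $w=A(L)\tilde\phi$ satisfies*

$$\|w\|_2=\|A(L)\phi\|,\qquad \|w\|_\infty^2\le\frac{2K+1}T\|w\|_2^2,\qquad \|(1-L)^sw\|_2\le\lambda_K^s\|w\|_2. \tag{5.1}$$

*Proof.* We have $\tilde\phi=\phi$ on $[1-m,T+m]$, and $\tilde\phi=0$ outside $[m+1,T-m]$. This proves the first claim. Since $k+s\le2m$, the claim applies to $L^{-m}A(L)$ and to $L^{-m}(1-L)^sA(L)$. Thus $w$ and $(1-L)^sw$ are restrictions of $A(L)\phi\in\mathcal T$ and $(1-L)^sA(L)\phi$ to one full period. Now (5.1) follows from Parseval's identity and the Cauchy–Schwarz inequality. ∎

The next lemma is an integration by parts formula of Malliavin type. Related representations of the score of a marginal were used by Artstein et al. [3].

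**Lemma 5.2.** *Let $e\in\mathbb R^n$ have independent coordinates as in Assumption 2.2. Let $O$ be an $N\times n$ matrix with $OO'=I$, and put $\xi=Oe$. Let $\Lambda$ be an $n\times d$ matrix with $O'O\Lambda=\Lambda$ whose rows have norm at most $\kappa$. There is a random vector $r$ with $E\|r\|\le C(M)N^{3/2}\kappa$ such that*

$$E[(O\Lambda)'\nabla F(\xi)]=E[F(\xi)(\Lambda'e+r)]$$

*for all bounded smooth $F$ with bounded gradient. If $e$ is Gaussian, then $r=0$.*

*Proof.* Let $\tau_i$ be the Stein kernel of $e_i$ evaluated at $e_i$. Then $E[\tau_i\dot g(e_i)]=E[e_ig(e_i)]$ and $E\tau_i=1$. Put

$$D=\operatorname{diag}(\tau_i),\qquad S=ODO'\ge I/M,\qquad V=O'S^{-1}O\Lambda .$$

Denote the columns of $O$ by $O_i$, and the rows of $V$ and $\Lambda$ by $V_i'$ and $\Lambda_i'$. Since $ODV=O\Lambda$, integration by parts in each $e_i$ gives

$$E[(O\Lambda)'\nabla F(\xi)]=\sum_iE[\tau_iV_i\,\partial_i\{F(Oe)\}]=E\Big[F(\xi)\sum_i(e_iV_i-\tau_i\partial_iV_i)\Big].$$

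Differentiating $S^{-1}$ gives $\partial_iV_i=-\dot\tau_i(O_i'S^{-1}O_i)V_i$. From $SO\Lambda=OD\Lambda$ we get $V=\Lambda-O'\Xi$, where $\Xi=S^{-1}O(D-I)\Lambda$. The identity therefore holds with

$$r=-\Xi'\xi+\sum_i\tau_i\dot\tau_i(O_i'S^{-1}O_i)V_i .$$

By independence,

$$E\|\Xi\|_F^2\le C\sum_i\|O_i\|^2\|\Lambda_i\|^2\le CN\kappa^2 .$$

Also $E\|\xi\|^2=\sum_i\|O_i\|^2=N$ and $\|V_i\|\le\kappa+\|\Xi\|_F$. The Cauchy–Schwarz inequality now bounds $E\|r\|$. In the Gaussian case $\tau_i\equiv1$, so $r=0$. ∎

*The comparison law.* By Hermite interpolation there is a unique matrix trigonometric polynomial $q$ of degree at most $m-k$ with the following derivatives at $0$: those of order less than $s$ equal those of $f^{-1}$, and those of orders $s,\dots,2(m-k)$ vanish. By uniqueness, $q$ is Hermitian and has real coefficients. These coefficients are bounded by $C$, and

$$\|q(\lambda)-f(\lambda)^{-1}\|\le C|1-\mathrm e^{-\mathrm i\lambda}|^s. \tag{5.2}$$

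The asserted bounds are trivial unless $K/T$ is small, so we may assume that $q(\lambda_j)\ge I/(2M)$ for $|j|\le K$. For white noise, $q=f^{-1}$ and this holds for all $K$. Define

$$G(\lambda)=A(\mathrm e^{-\mathrm i\lambda})^{\mathsf H}q(\lambda)A(\mathrm e^{-\mathrm i\lambda}),\qquad \langle y,v\rangle_G=\sum_{|j|\le K}\hat y_j^{\mathsf H}G(\lambda_j)\hat v_j .$$

We write $q(L)$ and $G(L)$ for the filters with these transfer functions. Since $G$ has degree at most $m$, $\|y\|_G^2$ is a function of $\hat\gamma(y)$. Moreover, $\|y\|_G^2\ge\|A(L)y\|^2/(2M)$. As $A(0)=I$, (5.1) shows that the form is positive definite on $\mathcal V$.

Take a $G$-orthonormal basis $\phi^1,\dots,\phi^d$ of $\mathcal V$ and an independent $g\sim\mathcal N(0,I_d)$. Set

$$\eta_i=\langle\phi^i,\Pi Z\rangle_G,\qquad R=\Pi Z-\sum_i\eta_i\phi^i,\qquad Z^\dagger=R+\sum_ig_i\phi^i .$$

The vector $R$ is $G$-orthogonal to $\mathcal V$ and is determined by $b(\Pi Z)=b(Z^\dagger)$. Given $R$, the density of $Z^\dagger$ on $R+\mathcal V$ is proportional to $\exp(-\|y\|_G^2/2)$, which is a function of $\hat\gamma(y)$. Hence

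$$E\psi(Z^\dagger)=\alpha\quad\text{for every conditional test}. \tag{5.3}$$

**Proposition 5.1.** *Under the noise conditions of Theorem 2.1, $d_{TV}(\Pi Z,Z^\dagger)\le CK^{1/2}(K/T)^s$, and the distance is zero for white noise. Under those of Theorem 2.2, it is at most $CK^2/\sqrt T$.*

*Proof.* In the Gaussian case let $u_t=B(L)\varepsilon_t$ be the Wold representation with standard normal innovations. In both cases $f=BB^{\mathsf H}$ on the unit circle, and $B(L)^{-1}$ is causal.

*Step 1: representation of $\eta$.* Let $\phi\in\mathcal V$ with $\|\phi\|_G=1$, and put $w=A(L)\tilde\phi$, so that $\|w\|_2^2\le2M$. Since $G(L)\phi\in\mathcal T$, Lemma 5.1 gives

$$\langle\phi,\Pi Z\rangle_G=\sum_{t=1}^T(G(L)\phi)_t'Z_t=\sum_{t}(G(L)\tilde\phi)_t'Z_t=\sum_{t=1}^T(q(L)w)_t'u_t .$$

The last equality is summation by parts. It uses that $q(L)w$ is supported on $[1,T]$, again by Lemma 5.1. The right side equals $\sum_{t\le T}(\omega_t^\circ)'\varepsilon_t$, where $\omega^\circ=B(L^{-1})'q(L)w$.

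Let $\omega=B(L)^{-1}w$, which vanishes for $t\le0$. Adding $\omega_t$ to $\varepsilon_t$ for $1\le t\le T$ adds $\phi$ to $Z$, and hence to $\Pi Z$. Since $B^{-1}=B^{\mathsf H}f^{-1}$, Parseval's identity, (5.2) and (5.1) yield

$$\|\omega-\omega^\circ\|_2\le C\|(1-L)^sw\|_2\le C(K/T)^s. \tag{5.4}$$

Under Assumption 2.2, (5.1) also gives $\|\omega^\circ\|_\infty\le C(K/T)^{1/2}$.

*Step 2: a score identity.* Stack $\varepsilon_1,\dots,\varepsilon_T$ into $e\in\mathbb R^{pT}$. Given $\mathcal F_0$, the map $e\mapsto\Pi Z$ is affine and onto $\mathcal T$. So $\Pi Z$ is an invertible affine function of $\xi=Oe$, for a nonrandom matrix $O$ with $OO'=I_N$.

Let $H$ and $H^\circ$ have as columns the restrictions to $[1,T]$ of $\omega$ and $\omega^\circ$ for $\phi=\phi^1,\dots,\phi^d$. Then $\eta=(H^\circ)'e+\eta^-$, where $\eta^-$ is $\mathcal F_0$-measurable. By (5.4),

$$\|H-H^\circ\|\le C(K/T)^s,\qquad E\|\eta^-\|^2\le CK(K/T)^{2s}.$$

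Since $\eta$ is a function of $\Pi Z$, we have $O'OH^\circ=H^\circ$. Thus $\Lambda=O'OH$ satisfies $\|\Lambda-H^\circ\|\le C(K/T)^s$, and

$$E\|\Lambda'e-\eta\|\le CK^{1/2}(K/T)^s .$$

Under Assumption 2.2, the rows of $\Lambda$ have norm at most $C(K/T)^{1/2}$, because the bounds in Step 1 hold for every $G$-unit vector $\phi$.

Adding $O\Lambda x=OHx$ to $\xi$ adds $x$ to $\eta$ and leaves $R$ unchanged. Lemma 5.2, applied conditionally on $\mathcal F_0$, therefore gives

$$E\nabla_\eta F(R,\eta)=E[F(R,\eta)(\eta+\tilde r)],\qquad \tilde r=\Lambda'e-\eta+r. \tag{5.5}$$

In each case $E\|\tilde r\|$ obeys the bound in the proposition. For Gaussian white noise, $\omega=\omega^\circ$ and $\tilde r=0$.

*Step 3: interpolation.* We use the semigroup form of Stein's method, as in Götze [11]. Let $0\le h\le1$ be smooth with compact support, and put

$$h_\vartheta(R,x)=E_g\,h(R,x\cos\vartheta+g\sin\vartheta).$$

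Then $\partial_\vartheta h_\vartheta=\tan\vartheta\,(\Delta_x-x'\nabla_x)h_\vartheta$ and $\|\nabla_xh_\vartheta\|\le\cot\vartheta$. Applying (5.5) to the components of $\nabla_xh_\vartheta$ gives

$$|Eh(R,g)-Eh(R,\eta)|=\Big|\int_0^{\pi/2}\tan\vartheta\;E[\tilde r'\nabla_xh_\vartheta(R,\eta)]\,d\vartheta\Big|\le\frac\pi2E\|\tilde r\| .$$

Taking the supremum over $h$ completes the proof. ∎

Theorems 2.1 and 2.2(i) follow from Proposition 5.1 and (5.3).

The argument is unchanged if $\mathcal V$ is replaced by a subspace. For $\phi\in\mathcal V_x$ we have $\langle\phi,\Pi(\beta_0x)\rangle_G=\sum_{t=1}^T(G(L)\phi)_t'\beta_0x_t=0$. The nuisance regression term can therefore be absorbed into $R$, which proves Corollary 2.1. ∎

### 5.2. Proof of Theorem 2.2(ii)

**Lemma 5.3.** *Under the conditions of Theorem 2.2(ii), $Y$ is a linear function of $\xi=\sum_{t\le T}O_t\varepsilon_t$, where $\sum_tO_tO_t'=I_N$ and $\sup_t\|O_t\|\le C/\sqrt T$.*

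*Proof.* Let $\mathcal I=[1,T]$ for zero initial values, and $\mathcal I=(-\infty,T]$ in the stationary case. For $0\ne\phi\in\mathcal T$,

$$\sum_{t=1}^T\phi_tZ_t=\sum_{t\in\mathcal I}v_tu_t,\qquad v=A(L^{-1})^{-1}\tilde\phi .$$

Passing from weights on $u$ to weights on $\varepsilon$ multiplies the supremum norm by at most $M$ and the $\ell^2$ norm by at least $M^{-1/2}$. So it suffices to prove that

$$T\sup_{t\in\mathcal I}v_t^2\le C\sum_{t\in\mathcal I}v_t^2 .$$

Suppose that the ratio of the two sides diverges along a sequence. Then $T\to\infty$, and along a subsequence each root is either *near* ($T|1-\rho_i|$ bounded) or *far* ($T|1-\rho_i|\to\infty$). Up to a scalar factor, $v=Fy$, where

$$y=\prod_{\text{near}}(1-\rho_iL^{-1})^{-1}\tilde\phi,\qquad F=\prod_{\text{far}}\frac{1-\rho_i}{1-\rho_iL^{-1}} .$$

The coefficients of $F$ sum to one. By the condition on the roots, their absolute sum is at most $M^k$, and their absolute sum beyond lag $\epsilon T$ tends to zero for each $\epsilon>0$.

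Normalize so that $\max_{\mathcal I}|y|=1$. On each of $[1,T]$ and $(-\infty,0]$, the sequence $y$ satisfies a linear recurrence of order $n\le k+2K+1$ whose characteristic roots are $1+O(1/T)$. On a window of $T$ consecutive points, solutions of such a recurrence satisfy

$$|y_{t+1}-y_t|\le(C/T)\max|y|. \tag{5.6}$$

To see this, put $\nabla_T=T(L^{-1}-1)$. The state $(y,\nabla_Ty,\dots,\nabla_T^{n-1}y)$ evolves by multiplication with $I+\mathsf C/T$, where $\mathsf C$ is a bounded companion matrix. If the initial state has norm one, the state stays bounded on the window. Along subsequences, $y$ then converges in rescaled time to a nonzero solution of a linear differential equation. So $\max|y|$ is bounded away from zero, which gives (5.6).

Apply (5.6) to a window containing the maximum of $|y|$. We obtain an interval of length $cT$ in $\mathcal I$ on which $|y|\ge1/2$ and the increments are at most $C/T$. On the first half of this interval, $Fy=y+o(1)$. On all of $\mathcal I$, $|Fy|\le M^k$. The ratio is therefore bounded, a contradiction. ∎

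**Lemma 5.4.** *Let $\xi=\sum_tO_t\varepsilon_t$, where the scalar $\varepsilon_t$ satisfy Assumption 2.2, $\sum_tO_tO_t'=I_N$ and $\sup_t\|O_t\|\le\kappa$. If $g\sim\mathcal N(0,I_N)$ and $h:\mathbb R^N\to[0,1]$ is even and Borel, then $|Eh(\xi)-Eh(g)|\le C(N,M)\kappa^2$.*

*Proof.* We may assume that $h$ is smooth with compact support and that $\kappa$ is small. Assign the indices to six groups independently and uniformly. The sum of $O_tO_t'$ over a group has mean $I/6$, and its mean squared Frobenius deviation is at most $N\kappa^2$. Hence there are six disjoint finite groups on each of which this sum is at least $I/8$, even after two indices are deleted.

Let $\xi^\circ$ be obtained from $\xi$ by deleting at most two terms and replacing any of the other $\varepsilon_t$ by standard normal variables. Apply Lemma 5.2 with $\Lambda=O'$ to the standardized sum over one group. It shows that the law of this sum has a distributional gradient of total variation at most $C$. The law of $\xi^\circ$ has six such convolution factors. So the derivatives of $x\mapsto Eh(\xi^\circ+x)$ up to order six are bounded by a constant that does not depend on $h$.

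Now replace the $\varepsilon_t$ by normal variables one at a time. By Taylor's formula, step $t$ changes the expectation by at most

$$C\|O_t\|^3\,\|E\nabla^3h(\xi^{(t)})\|+C\|O_t\|^4,$$

where $\xi^{(t)}$ is the current sum without term $t$. Apply the same replacement scheme to $E\nabla^3h(\xi^{(t)})$. This expectation is within $C\sum_j\|O_j\|^3\le C\kappa$ of its Gaussian counterpart, which is zero because $\nabla^3h$ is odd. Summing over $t$ gives $C\kappa^2$. ∎

By Lemmas 5.3 and 5.4, replacing all innovations by Gaussian ones changes $E\psi(Y)$ by at most $C/T$. Theorem 2.1 completes the proof. ∎

### 5.3. Proof of Theorem 2.3

"Definable" refers to the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. We use the following facts from van den Dries and Miller [28].

- Definability is preserved by first-order formulas, and hence by limits and infima.
- A bounded definable function of one variable has one-sided limits.
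- The members of a definable family of sets have a bounded number of connected components.

We also use that the volume of the members of a semialgebraic family of bounded sets is a definable function of the parameters; see Comte et al. [6].

**Lemma 5.5.** *The limit $P_y^*$ exists for all $y$. For fixed $p$, $m$ and $K$, the sets $\{x\in\mathbb R^N:\psi(y+\mathcal Lx)>a\}$ belong to one definable family. Here $\psi\in\{\psi_W,\psi_+\}$, and $T$, $y$, $a$ and the linear map $\mathcal L:\mathbb R^N\to\mathcal T$ are arbitrary.*

*Proof.* Identify $\mathcal T$ with $\mathbb R^N$. Regard a basis of $\mathcal V$ and the coefficients of $\hat\gamma$ and $\bar y$ as real parameters. The sets (2.2) then form a semialgebraic family, and they have positive volume. They are bounded uniformly in $\epsilon\le1$, because $\|y^*\|^2$ is the trace of a component of $\hat\gamma(y^*)$.

The integral of a polynomial over such a set is a difference of two volumes. So each moment of the uniform distribution is a bounded definable function of $\epsilon\in(0,1]$, and it converges as $\epsilon\downarrow0$. This proves that $P_y^*$ exists and that its mean and variance are definable.

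For a polynomial $Q$ of degree at most two, $P_y^*(Q\le w)$ is obtained from the uniform probability of $\{Q\le w'\}$ by taking $\limsup_{\epsilon\downarrow0}$ and then $\lim_{w'\downarrow w}$. It is therefore definable, jointly in all parameters and the coefficients of $Q$. So are the critical value, the randomization probability and $\psi$. ∎

The next lemma uses Vitushkin's cube counting argument; see Yomdin and Comte [30].

**Lemma 5.6.** *Let $\mathcal S$ be a definable family of subsets of $\mathbb R^N$. If probability measures $\nu_T$ converge weakly to a law $\nu$ with bounded density, then $\sup_{S\in\mathcal S}|\nu_T(S)-\nu(S)|\to0$.*

*Proof.* Divide a large cube into $n^N$ equal closed cubes. Call a cube or a face *mixed* if it meets both $S$ and $S^c$. Each mixed cube has a mixed face of minimal dimension $j\ge1$.

If $j=1$, this edge contains a boundary point of the intersection of $S$ with its grid line. If $j\ge2$, the relative boundary of the face lies entirely in $S$ or entirely in $S^c$. The relative interior then contains a whole component of the intersection of the other set with the grid $j$-plane.

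Each grid line or plane thus accounts for a bounded number of minimal mixed faces. There are $O(n^{N-j})$ grid $j$-planes, and each face belongs to at most $2^N$ cubes. Hence there are $O(n^{N-1})$ mixed cubes, of total $\nu$-measure $O(1/n)$ uniformly in $S$. The masses of the finitely many cubes converge. Let $T\to\infty$, then $n\to\infty$, and then enlarge the cube. ∎

*Proof of Theorem 2.3.* Take any sequence of filters, initial values and means. For $\phi\in\mathcal T$, define $v$ by $v_t=0$ for $t>T$ and

$$v_t=\tilde\phi_t+\sum_iA_i'v_{t+i},\qquad t\ge1. \tag{5.7}$$

Then $\sum_{t=1}^T\phi_t'Z_t-\sum_{t=1}^Tv_t'u_t$ is a function of the initial values.

We claim that $\max_t\|v_t\|\to0$ whenever $\sum_{t\ge1}\|v_t\|^2=1$. By (5.7), $\|\phi\|\le1+kM$, so $\|\tilde\phi\|_\infty\to0$. Suppose that $\|v_{t^*}\|\ge c$ along a subsequence. Along a further subsequence, $A\to A^\infty$ and $(v_{t^*+j})_{j\ge0}$ converges pointwise to a nonzero $v^\infty\in\ell^2$. This limit satisfies $A^\infty(L^{-1})'v^\infty=0$, and multiplication by the adjugate gives $\det A^\infty(L^{-1})\,v^\infty=0$. The determinant is a product of factors $1-\rho L^{-1}$ with $|\rho|\le1$. Each factor is injective on one-sided $\ell^2$ sequences, since $x_j=\rho x_{j+1}$ makes $|x_j|$ nondecreasing. This contradiction proves the claim.

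Consequently $Y=y^\circ+\mathcal L\xi$, where $y^\circ$ depends only on $\mu$ and the initial values, and

$$\xi=\sum_{t=1}^TO_tu_t,\qquad \sum_tO_tO_t'=I_N,\qquad \max_t\|O_t\|\to0 .$$

Since $\|\Gamma(h)\|\le\sum_j\theta_j\theta_{j+|h|}$, Assumption 2.1 holds with $s=1$ and some constant. Along a subsequence, $\Sigma_T=\operatorname{var}\xi$ converges to a nonsingular $\Sigma$.

Let $u_t^{(n)}=E(u_t\mid\varepsilon_t,\dots,\varepsilon_{t-n})$. Decomposition into martingale differences gives

$$\Big\|\sum_tO_t(u_t-u_t^{(n)})\Big\|_{L^2}\le\sqrt N\sum_{j\ge0}\min\{2\theta_j,\|u_0-u_0^{(n)}\|_{L^2}\},$$

which tends to zero as $n\to\infty$. For fixed $n$, the sum $\sum_{t>n}O_tu_t^{(n)}$ is independent of $\mathcal F_0$, and the omitted terms $t\le n$ are $o_p(1)$. Its terms are $n$-dependent and satisfy Lindeberg's condition, so it is asymptotically normal (Orey [22]). It follows that the conditional law of $\xi$ given $\mathcal F_0$ converges weakly to $\mathcal N(0,\Sigma)$ in probability.

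Apply Lemmas 5.5 and 5.6, and integrate over $a\in(0,1)$. This gives

$$E\psi(Y)-E\psi(y^\circ+\mathcal L\Sigma_T^{1/2}g)\to0,$$

where $g$ is standard normal and independent of $y^\circ$. The second expectation is the rejection probability under Gaussian noise with spectrum $f$ and independent initial values. Under $H_0$ it equals $\alpha+O(1/T)$ by Theorem 2.1. ∎

### 5.4. Proofs of Theorem 3.1 and Proposition 3.1

*Proof of Theorem 3.1.* By Proposition 5.1 we may replace $Y$ by $\mu+Z^\dagger$. We argue along subsequences.

The change of coordinates $y_t\mapsto\Omega^{-1/2}y_t$ preserves $\mathcal V$ and the level sets of $U$. It therefore leaves the tests unchanged almost everywhere on each coset of $\mathcal V$. In the new coordinates $G(0)=I$. Choose $J\le K$ with $J\to\infty$ and $J\{1+\varpi(A)\}/T\to0$. The definition of $\varpi(A)$ gives

$$\max_{|j|\le J}\|G(\lambda_j)-I\|\to0. \tag{5.8}$$

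Put $x(y)=\hat y_0=\sqrt T\,\bar y$, so that $x(\mu)=\delta$. Its coordinates are $x_i(y)=\langle c_i,y\rangle_G$, where $c_1,\dots,c_p$ are $G$-orthonormal constant sequences.

For trigonometric polynomials $V$ of bounded degree and large $T$,

$$\max_{|j|\le J}|V(\lambda_j)|^2\le\frac CJ\sum_{|j|\le J}|V(\lambda_j)|^2. \tag{5.9}$$

Indeed, $|V|$ is the modulus of a polynomial of bounded degree in $(\mathrm e^{\mathrm i\lambda}-1)/(\mathrm i\lambda_J)$. At $\lambda_j$ this variable equals $j/J+o(1)$. So (5.9) follows from the equivalence of norms on polynomials on $[-1,1]$.

*Step 1: the conditioning statistic.* Write $Z^\dagger=R+\zeta+\zeta^\perp$. Here $\zeta$ and $\zeta^\perp$ are independent standard Gaussian vectors, for the $G$-inner product, on $\mathcal V_J=\mathcal V\cap\mathcal T_J$ and on its $G$-orthogonal complement in $\mathcal V$. Let $\mathcal G=\sigma(R,\zeta^\perp)$, and let $\varrho$ be the part of $R+\zeta^\perp$ with frequencies $|j|\le J$.

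Since $\varrho$ is $G$-orthogonal to $\mathcal V_J$, the sequence $G(L)\varrho$ lies in the ordinary orthogonal complement of $\mathcal V_J$ in $\mathcal T_J$. The elements of that complement have Fourier coefficients of the form $\sum_{t=1-m}^ma_t\mathrm e^{-\mathrm i\lambda_jt}$.

The entries of $\hat\gamma$ span the quadratic forms $Q_\Theta(y)=\sum_j\hat y_j^{\mathsf H}\Theta(\lambda_j)\hat y_j$, where $\Theta$ is a Hermitian trigonometric polynomial of degree at most $m$ with real coefficients. We have

$$Q_\Theta(\mu+Z^\dagger)=Q_\Theta(\mu+R+\zeta^\perp)+2\langle\Theta(L)\varrho,\zeta\rangle+2\delta'\Theta(0)x(\zeta)+Q_\Theta(\zeta).$$

Let $\mathcal H$ consist of the $v\in\mathcal T_J$ with $\hat v_j=V(\lambda_j)/\det G(\lambda_j)$, where $V$ is a vector trigonometric polynomial of degree at most $(p+1)m$. This space is nonrandom and has bounded dimension. It contains the ordinary orthogonal complement of $\mathcal V_J$ and, by Cramer's rule, every $\Theta(L)\varrho$. Let $\Pi_{\mathcal H}$ be the ordinary projection on $\mathcal H$. Then $U(\mu+Z^\dagger)$ is a function of

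$$\mathcal G,\qquad \Pi_{\mathcal H}\zeta,\qquad \{Q_\Theta(\zeta)+2\delta'\Theta(0)x(\zeta)\}_\Theta. \tag{5.10}$$

*Step 2: joint normality in total variation.* By (5.8) and (5.9), $\|\hat v_0\|^2\le C\|v\|^2/J$ for $v\in\mathcal H$. Hence $\|\Pi_{\mathcal H}c_i\|\to0$. The vector $c_i-\Pi_{\mathcal H}c_i$ lies in $\mathcal V_J$, and $\langle c_i-\Pi_{\mathcal H}c_i,\zeta\rangle_G$ is uncorrelated with $\Pi_{\mathcal H}\zeta$. So $x(\zeta)$ is within $o(1)$ in $L^2$ of a Gaussian vector independent of $\Pi_{\mathcal H}\zeta$, and $\operatorname{var}x(\zeta)\to I$. By Bessel's inequality, $\operatorname{var}x(\zeta+\zeta^\perp)\le I$. It follows that $x(\zeta^\perp)\to0$ in $L^2$.

On $\mathcal T_J$ the form $Q_\Theta$ has spectral norm $a=\max_{|j|\le J}\|\Theta(\lambda_j)\|$. By (5.9), its squared Frobenius norm is at least $cJa^2$. Passing to a $G$-orthonormal basis changes these norms by factors $1+o(1)$. Restricting to $\mathcal V_J$, which has codimension $2mp$, lowers the squared Frobenius norm by at most $Ca^2$. Thus

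$$\operatorname{var}Q_\Theta(\zeta)\ge cJa^2, \tag{5.11}$$

and every standardized $Q_\Theta(\zeta)$ is asymptotically normal by Lindeberg's theorem.

Form a vector from $x(\zeta)$, standardized coordinates of $\Pi_{\mathcal H}\zeta$, and an $L^2$-orthonormal basis of the centered $Q_\Theta(\zeta)$. Along a subsequence its dimension is fixed, and its covariance matrix tends to $I$. We use two results on vectors whose components lie in fixed Wiener chaoses. If the covariance matrix converges and each component is asymptotically normal, then the vector is jointly asymptotically normal (Peccati and Tudor [23]). If the limit is nondegenerate, the convergence holds in total variation (Nourdin and Poly [21], Section 5). Our vector therefore converges in total variation to a standard normal vector. It is also independent of $\mathcal G$.

*Step 3: bounded $\delta$.* First let $\delta=0$. By (5.10) and Step 2, the conditional law of $x(Z^\dagger)-x(R)$ given $U$ converges to $\mathcal N(0,I)$ in total variation, in probability. Its unconditional fourth moments are bounded, so its conditional mean and variance converge as well. This conditional law is the bootstrap law of $x(Y^*)-x(R)$. Consequently, in probability,

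$$E^*x(Y^*)-x(R)\to0,\qquad \operatorname{var}^*x(Y^*)\to I. \tag{5.12}$$

The bootstrap critical values of $W$ and of $x-x(R)$ converge in probability to $\chi^2_{p,1-\alpha}$ and $z_\alpha$. The only properties of $R$ used are that it is $G$-orthogonal to $\mathcal V$ and independent of $(\zeta,\zeta^\perp)$.

For bounded $\delta$, let $\mu_{\mathcal V}$ be the $G$-projection of $\mu$ on $\mathcal V$, and put $R_\mu=R+\mu-\mu_{\mathcal V}$. Since $\|\mu_{\mathcal V}\|_G\le\|\delta\|$, the law of $\mu+Z^\dagger$ is contiguous to that of $R_\mu+\zeta+\zeta^\perp$. Hence (5.12) and the limits of the critical values remain true with $R_\mu$ in place of $R$. Finally,

$$x(\mu+Z^\dagger)-x(R_\mu)=x(\zeta+\zeta^\perp)+\{\operatorname{var}x(\zeta+\zeta^\perp)\}\delta,$$

which is asymptotically $\mathcal N(\delta,I)$. This proves (i), and (ii) for bounded $\delta$.

*Step 4: $p=1$ and $|\delta|\to\infty$.* Choose the orthonormal basis of quadratic forms so that all elements but one have $\Theta(0)=0$. Write the remaining element as $\chi=\{Q_\Theta(\zeta)-EQ_\Theta(\zeta)\}/\sigma$ with $\Theta(0)=1$. By (5.11), $\sigma\to\infty$.

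In (5.10), the pair $(\chi,x(\zeta))$ enters only through $\sigma\chi+2\delta x(\zeta)$. If the vector in Step 2 is replaced by its Gaussian limit, then $\delta x(\zeta)$ is conditionally normal given (5.10), with variance $\delta^2\sigma^2/(\sigma^2+4\delta^2)\to\infty$. Let $c(U)$ be the bootstrap critical value of $x$. Since the convergence in Step 2 is in total variation,

$$P\{|\delta x(Y)-\delta c(U)|\le a\}\to0\quad\text{for each fixed }a. \tag{5.13}$$

On each coset of $\mathcal V$, the density of $\mu+Z^\dagger$ is proportional to $\exp\{-\|y\|_G^2/2+\delta x(y)\}$. Its conditional law given $U$ is therefore $P^*$ tilted by $\mathrm e^{\delta x}$. For either sign of $\delta$, we have $P^*\{\delta x\ge\delta c(U)\}\ge\alpha_0=\min(\alpha,1-\alpha)$. It follows that

$$P\{\delta x(Y)\le\delta c(U)-a\mid U\}\le\mathrm e^{-a}/\alpha_0 .$$

Together with (5.13), this gives $P\{\delta x(Y)>\delta c(U)\}\to1$. The power thus tends to one if $\delta\to\infty$ and to zero if $\delta\to-\infty$, which proves (ii). ∎

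*Proof of Proposition 3.1.* (i) Compare the alternative with the null model whose initial values are $\mu+Z_t$ for $1-k\le t\le0$. The two models have the same presample values of $X$. They satisfy $A(L)X_t=A(1)\mu+u_t$ and $A(L)X_t=u_t$, respectively. Given $\mathcal F_0$, they differ by a nonrandom shift of the standard normal vector $(\varepsilon_1,\dots,\varepsilon_T)$. The squared length of the shift is at most

$$\frac{A(1)^2\mu^2}{2\pi}\int_{-\pi}^{\pi}\Big|\sum_{t=1}^T\mathrm e^{\mathrm it\lambda}\Big|^2\frac{d\lambda}{f(\lambda)}=\delta^2\{1+o(1)\},$$

by Fejér's theorem. The Neyman–Pearson lemma gives the bound.

(ii) Let $P_1$ be the law of the data under the alternative. Obtain $A^0$ from $A$ by replacing $\rho$ with $1$, and also its conjugate if $\rho$ is not real. Let $P_0$ be the law of $\mu+Z$, where $A^0(L)Z=u$ with zero initial values. Since $A^0(1)=0$, $P_0$ is a null law, with initial values equal to $\mu$.

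We have $(1-\rho z)/(1-z)=1+(1-\rho)z/(1-z)$. So the power series coefficients of $A/A^0-1$ up to order $T$ are at most $(2c_0+c_0^2)/T$ in modulus. The Kullback–Leibler divergence therefore satisfies

$$\mathrm{KL}(P_0\,\|\,P_1)=\frac12\sum_{t=1}^TE_0\big[\{(A-A^0)(L)Z_t\}^2\big]\le\frac{(2c_0+c_0^2)^2}2 .$$

If the test has power $\pi_1$ under $P_1$, the data processing inequality bounds this divergence from below by $(1-\alpha)\log\{1/(1-\pi_1)\}-\log2$. The claim follows. ∎
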